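# Deterministic Fault-Tolerant State Preparation at Any Distance: Asymptotically Optimal Synthesis Using Coded Parity Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** An encoded computation starts from an encoded state, and the circuit that prepares this state must not turn a few faults into many errors. The most economical known circuits achieve this by discarding runs. Schmid et al. synthesize optimal correction circuits that avoid discarding, but only for a single fault in CSS codes of distance below five. In this work, we treat all stabilizer states and any number of faults. We show that every $n$-qubit stabilizer state has a deterministic preparation protocol with $(1/4+o(1))\,n^2/\log_2 n$ CNOT gates in which $s$ faults leave at most $s$ errors, for every $s$. The constant $1/4$ is optimal, even among adaptive, post-selected circuits that tolerate no faults. For almost all stabilizer states, fault tolerance and determinism together therefore cost a vanishing fraction of the CNOT count. We also determine the optimal constant for CSS states.

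## I. Introduction

Quantum error correction protects information only once it has been encoded. The encoding circuit is itself noisy, and its entangling gates can spread one fault over more qubits than the code can correct. A basic question of circuit synthesis is how many additional gates it takes to prevent this.

Most automated methods are *non-deterministic*: they add checks and restart whenever a check fails. They include satisfiability-based verification [1], flag gadgets [2], Steane-type checks [3], ZX rewriting in SpiderCSS [4], and searches that combine several kinds of checks [5]. Restarts make the preparation time unpredictable, and they become more frequent as circuits grow.

*Deterministic* protocols correct instead of restarting. Heußen et al. [6] designed one for the Steane code. Schmid et al. [7] automated this approach for Calderbank-Shor-Steane (CSS) codes of distance $d<5$, where one fault has to be handled, and left higher distances open. Further deterministic circuits for CSS states are studied in [8]. At arbitrary distance, one can measure all stabilizer generators repeatedly with flag circuits [9], [10]. General schemes against adversarial faults [11] address the different task of protecting a long encoded computation.

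For a typical state, the constructions of [2], [4], [9], [10] use $\Omega(n^2)$ gates. Without fault tolerance, the worst-case cost is $\Theta(n^2/\log n)$ [12], [13].

In this work, we close this gap, including the leading constant. We construct deterministic protocols for all stabilizer states and all distances at once, and we prove a lower bound that matches their total CNOT count. A classical counterpart of this phenomenon is known for self-correcting Boolean circuits [14]. Our result is asymptotic and does not improve the circuits known for small codes.

## II. Background

Logarithms are binary and linear algebra is over $\mathbb F_2$. Vectors are rows, $|e|$ is the Hamming weight, and $\langle\cdot,\cdot\rangle$ is the entrywise inner product of arrays. States are written without normalization.

Circuits consist of preparations of $|0\rangle$ and $|+\rangle$, single-qubit Clifford gates, CNOTs between arbitrary qubits, and single-qubit $X$ and $Z$ measurements. A CZ gate counts as one CNOT, and ancillae are allowed. A *fault* is an arbitrary Pauli error on the qubits of one operation or idle step, or a flipped measurement outcome.

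A *protocol* is a fixed circuit together with a noiseless classical decoder, which maps the measurement record to a Pauli recovery on the output qubits. No run is discarded.

**Definition 1 (Strict fault tolerance).** A protocol for $|\psi\rangle$ is *$\lambda$-tolerant*, where $\lambda\ge1$, if the following holds for every $s\ge0$. For any $s$ faults and any measurement record that can occur, the recovered output is $E|\psi\rangle$ for a Pauli operator $E$ with $\mathrm{wt}(E)\le\lambda s$. The protocol is *strictly fault-tolerant* if it is $1$-tolerant.

This strengthens the definition used in [7]. There is no cutoff at $\lfloor d/2\rfloor$, and $X$, $Y$ and $Z$ errors are counted together.

Pauli recoveries commute through Clifford circuits up to a classical update. We may therefore describe intermediate recoveries as noiseless and postpone them to the end. A fault in the final layer of single-qubit gates adds at most one error, so that layer needs no further attention.

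For a quadratic form $Q$, write $|Q\rangle=\sum_\xi(-1)^{Q(\xi)}|\xi\rangle$. This is a *graph state* whose edges are the monomials of $Q$. Every stabilizer state is a graph state up to single-qubit Clifford gates [15], so it suffices to prepare graph states. For a CSS state with $n_X$ independent $X$-type generators, the graph can be chosen bipartite with parts of sizes $n_X$ and $n-n_X$.

**Example 1.** The state $|0\rangle_L$ of the Steane code has the $X$-type generators $X_1X_2X_5X_6$, $X_1X_3X_5X_7$ and $X_4X_5X_6X_7$. Hadamard gates on qubits $1,5,6,7$ turn it into $|Q\rangle$ with
$$Q=\xi_2(\xi_1+\xi_5+\xi_6)+\xi_3(\xi_1+\xi_5+\xi_7)+\xi_4(\xi_5+\xi_6+\xi_7).$$

## III. Motivation and Problem Description

### A. Non-Deterministic Fault-Tolerant State Preparation

The scalable methods of [2], [4] start from the bipartite graph and protect each vertex separately. Their cost grows at least linearly with the number of edges, which is typically quadratic in $n$. To get below this count, gates must act on parities of several qubits. Such gates spread errors.

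**Example 2.** The nine monomials of Example 1 can be combined into four products,
$$Q=(\xi_2+\xi_3)(\xi_1+\xi_5)+(\xi_2+\xi_4)\xi_6+(\xi_3+\xi_4)\xi_7+\xi_4\xi_5 .$$
A single $Z$ fault on an ancilla holding $\xi_1+\xi_5$ now causes the error $Z_1Z_5$, which is not equivalent to an error of weight one.

### B. Deterministic Fault-Tolerant State Preparation

A deterministic protocol must do more than detect such faults. One recovery has to work for all fault sets that produce the same record. In [7], this condition is solved for single faults, and the correction circuit is optimized for a given preparation circuit. We consider the cost of the entire protocol.

> **Deterministic Preparation Synthesis**
> **Input:** Generators of an $n$-qubit stabilizer state and an integer $g$.
> **Problem:** Is there a strictly fault-tolerant protocol for this state with at most $g$ CNOTs?

Our main result locates the threshold value of $g$ in the worst case and for almost all inputs.

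**Theorem 1.** Let $\varepsilon_n=n^2(\log\log n)^2/\log^2n$.

**(a)** Every $n$-qubit stabilizer state has a strictly fault-tolerant protocol with at most
$$\frac{n^2}{4\log n}+O(\varepsilon_n)$$
CNOTs, depth $O(\log^2n)$ and $O(n^2/\log^2n)$ ancillae. For a CSS state with $n_X$ independent $X$-type generators, the number of CNOTs is at most
$$\frac{n_X(n-n_X)}{2\log n}+O(\varepsilon_n).$$

**(b)** In each of these classes, all but a fraction $2^{-n}$ of the states require at least the stated leading term minus $O(n^2/\log^2n)$ CNOTs. This holds even for noiseless circuits with adaptive operations and post-selection.

In particular, the worst-case cost for CSS states is $(1/8+o(1))\,n^2/\log n$.

## IV. Technical Implementation

The construction has three parts. First, we prepare graph states with nearly the optimal number of gates, while allowing a fault to cause polylogarithmically many errors (Section IV-A). Second, we show that this amplification can be undone if the target is obtained from a sufficiently redundant measurement pattern (Section IV-B). Third, we construct such a pattern with almost no increase in cost (Sections IV-C and IV-D).

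### A. Preparation with Bounded Error Spreading

Expander graphs have been used for post-selected gadgets and cat states in [16], [17]. We need a deterministic version.

**Lemma 1.** The state $|0\rangle^{\otimes q}+|1\rangle^{\otimes q}$ has an $O(1)$-tolerant protocol with $O(q)$ CNOTs and qubits, and constant depth.

*Proof.* There is a constant $\Delta$ such that, for every $q$, some multigraph on $q$ vertices has maximum degree at most $\Delta$ and at least $\min(j,q-j)$ edges leaving every set of $j$ vertices. It is obtained by repeating the edges of a bounded-degree expander [18].

Prepare each vertex in $|+\rangle$, and measure $Z\otimes Z$ on each edge with a fresh ancilla and two CNOTs. An edge coloring gives constant depth. Without faults, the result is $X^z|\mathrm{cat}\rangle$ for some $z$, and the record is the indicator vector $\partial z$ of the cut defined by $z$.

One fault affects at most two vertex qubits and flips at most $\Delta$ outcomes. After $s$ faults, the record is thus $\partial z+f$ with $|f|\le\Delta s$. Choose $\hat z$ with $\partial\hat z$ nearest to the record, and apply $X^{\hat z}$. Then $|\partial(z+\hat z)|\le2\Delta s$, so $z+\hat z$ or its complement has weight at most $2\Delta s$. Since $X^{\otimes q}$ stabilizes the cat state, at most $(2\Delta+2)s$ errors remain. ∎

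As in [2], [4], we now assign a cat state to each variable. We couple parities instead of single variables.

**Lemma 2.** Let $F=\sum_{\{i,j\}\in\mathcal E}p_ip_j$ be a form in $q$ variables. Suppose that each *node* $p_i$ is a sum of between $1$ and $b$ variables and occurs in at most $h$ products. Different nodes may be equal as sums. Then $|F\rangle$ has an $O(bh)$-tolerant protocol with
$$|\mathcal E|+O\Big(q+\sum_i|p_i|\Big)$$
CNOTs, $O(q+\sum_i|p_i|)$ qubits and depth $O(b+h)$.

*Proof.* For each variable, use Lemma 1 to prepare a cat state with one output qubit and one *leg* per node containing the variable. For each node, add its legs into a fresh $|0\rangle$ ancilla with CNOTs. Then apply one CZ per product, which creates the phase $(-1)^F$. Finally, measure all legs and ancillae in the $X$ basis. Outcome $1$ on a qubit holding a parity $p$ contributes the phase $(-1)^p$, which the decoder removes by applying $Z$ to the outputs in $p$.

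A fault amounts to $O(1)$ single-qubit errors on cat qubits or ancillae. An error on an output qubit does not spread. An $X$ error on a leg or ancilla flips the outcomes of at most $h$ neighboring ancillae. A $Z$ error flips its own outcome and those of at most $b$ legs. A wrong ancilla outcome causes at most $b$ output errors, and a wrong leg outcome causes one. ∎

The next lemma is Nechiporuk's decomposition of a Boolean matrix [19], with the degrees of the nodes bounded.

**Lemma 3.** For large $m$, every bilinear form $yBy'^{T}$ with an $m\times m$ matrix $B$ has a representation as in Lemma 2 with $b\le\log m$, $h\le\lceil\log m\rceil^2$, and
$$|\mathcal E|\le\Big(1+O\Big(\frac{\log\log m}{\log m}\Big)\Big)\frac{m^2}{2\log m},\qquad \sum_i|p_i|=O\Big(\frac{m^2}{\log^2m}\Big).$$

*Proof.* Put $L=\lceil\log m\rceil$ and $b=\lfloor\log(m/L^4)\rfloor$. Cut the coordinates of $y$ into $\lceil m/b\rceil$ strips of width at most $b$. Cut those of $y'$ into $L^3$ groups of size at most $\lceil m/L^3\rceil$.

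Fix a strip and a group. Each $y'_j$ in the group is multiplied by one of at most $2^b$ parities of the strip. Pair up coordinates that have the same nonzero parity $p$, leaving at most one unpaired for each $p$. A pair gives the product $p\cdot(y'_j+y'_{j'})$, and an unpaired coordinate gives $p\cdot y'_j$. Hence
$$|\mathcal E|\le\lceil m/b\rceil\,\frac{m+L^32^b}{2}\le\lceil m/b\rceil\,\frac m2\Big(1+\frac1L\Big).$$
At most $\lceil m/b\rceil2^b+L^3\lceil m/L^3\rceil^2=O(m^2/L^3)$ distinct parities occur. Split each into copies that occur in at most $L^2$ products. This adds at most $2|\mathcal E|/L^2=O(m^2/L^3)$ nodes, and every node has at most $b$ variables. ∎

### B. From Bounded Spreading to Strict Fault Tolerance

A *pattern* for $Q(\xi)$ is a quadratic form $F(\xi,z)$ with a positive integer *multiplicity* $\omega_i$ for each auxiliary variable $z_i$. Measuring the auxiliary qubits of $|F\rangle$ in the $X$ basis with outcome $o$ leaves
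$$\psi_o=\sum_{\xi,z}(-1)^{F(\xi,z)+\langle o,z\rangle}|\xi\rangle .$$
Let $\|o\|=\sum_{i:\,o_i=1}\omega_i$ and $V=\{o:\psi_o\ne0\}$.

Suppose that $\psi_0\neq0$. Then for every $o\in V$ there is a Pauli operator $P_o$ such that, up to a phase,
$$\psi_{o'+o}=P_o\psi_{o'}\quad\text{for all }o'.\tag{1}$$
Indeed, $\sum_o\psi_o\otimes|o\rangle$ is a stabilizer state. Any two basis states in its support differ by the $X$-part of a stabilizer [20]. Choose a stabilizer whose $X$-part on the auxiliary qubits is $o$, and let $P_o$ be its restriction to the outputs.

**Definition 2 (Gain).** A pattern has *gain* $\gamma$ if $\psi_0\ne0$ and every nonzero $\psi_o$ is proportional to $E|Q\rangle$ for a Pauli operator $E$ with $\mathrm{wt}(E)\le\|o\|/\gamma$.

The *expanded form* $F^{(w)}$ is obtained as follows. Replace each $z_i$ by a sum of $\omega_i$ new variables and each output variable by a sum of $w$ new variables. We call these variables *twins*. Then attach $w-1$ new *leaves* to each output twin, by adding the monomials twin $\times$ leaf.

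**Lemma 4.** Suppose that a pattern $F$ for an $n$-variable form $Q$ has gain $\gamma$, and that $|F^{(w)}\rangle$ has a $\lambda$-tolerant protocol. If $\gamma\ge8\lambda$ and $w\ge4\lambda$, then $|Q\rangle$ has a strictly fault-tolerant protocol with $O(nw^2)$ additional CNOTs and $O(\log w)$ additional depth.

*Proof.* Prepare $|F^{(w)}\rangle$ and apply Hadamard gates to the leaves. Each leaf becomes a copy of its twin, so every output qubit is encoded as
$$|x\rangle\mapsto\sum_{y_1+\dots+y_w=x}|y_1\rangle^{\otimes w}\cdots|y_w\rangle^{\otimes w}.$$
This is Shor's code of distance $w$ [21]. Now measure all auxiliary twins in the $X$ basis. Without faults, all twins of $z_i$ return the same bit $o_i$, we have $o\in V$, and the code blocks hold $\psi_o$.

Suppose that $s_1$ faults have occurred so far. They flip at most $\lambda s_1$ twin outcomes and leave at most $\lambda s_1$ errors on the blocks. A wrong majority among the twins of $z_i$ requires at least $\omega_i/2$ flips. The vector $o'$ of majorities therefore satisfies $\|o+o'\|\le2\lambda s_1$.

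The decoder chooses $\hat o\in V$ nearest to $o'$, so that $\|o+\hat o\|\le4\lambda s_1$. By (1) and Definition 2, the state $P_{\hat o}\psi_o\propto\psi_{o+\hat o}$ differs from $|Q\rangle$ on at most $4\lambda s_1/\gamma\le s_1/2$ qubits.

Next, unencode each block separately with trees of CNOTs. Measure its other $w^2-1$ qubits to obtain its syndrome, and apply the minimum-weight correction to the remaining qubit. Finally, apply $P_{\hat o}$.

A block with fewer than $w/2$ errors and no further fault is decoded exactly. Any other block yields a Pauli error on its single output qubit. At most $2\lambda s_1/w\le s_1/2$ blocks have $w/2$ or more errors. If $s_2$ faults occur during unencoding, the final weight is thus at most $s_1/2+s_1/2+s_2=s_1+s_2$. ∎

This already gives a deterministic counterpart of [2], [4], up to a constant factor in size.

**Corollary 1.** Every graph state with $n$ vertices and $e$ edges has a strictly fault-tolerant protocol with $O(n+e)$ CNOTs and constant depth.

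*Proof.* Take $F=Q$, which has every gain. Give each of the $O(w^2(n+e))$ monomials of $F^{(w)}$ its own two nodes. Lemma 2 applies with $b=h=1$, so $\lambda$ is a constant independent of $w$. Apply Lemma 4 with $w=\lceil4\lambda\rceil$. ∎

With Lemma 3, we have $\lambda=O(\log^3n)$ instead. The remaining task is to obtain a larger gain than this while increasing the cost only by a factor $1+o(1)$.

### C. Row and Column Codes

We arrange the variables in an array and encode both its rows and its columns. From now on, $n$ is sufficiently large, and
$$\ell=\lceil\log n\rceil,\qquad D=2+\lceil24\log\ell\rceil,\qquad k=\binom{\ell}{D},\qquad K=\ell k,\qquad T=\ell^{10}k,$$
$$m=\lceil(1+3/\ell^2)\,n/K\rceil,\qquad\rho=\lfloor m/\ell^2\rfloor,\qquad\theta=\lfloor m/\ell^4\rfloor .$$
Since $\log k=\Theta(\log^2\ell)$, the number $k$ exceeds every fixed power of $\ell$, but $k=n^{o(1)}$.

The row code is a CSS code of high rate in which one check matrix defines an expander code [22].

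**Lemma 5.** There are a $\rho\times m$ matrix $S$ and a $2\rho\times m$ matrix $H$ of rank at most $\rho$, with $SH^T=0$, such that:

1. Every column of $S$ has weight at most $\ell$, and $|eS^T|\ge|e|$ whenever $|e|\le\theta$.
2. If $eH^T=0$ and $|e|\le\theta$, then $e$ is in the row space of $S$.
3. Every nonzero vector $eH^T$ has weight greater than $\theta$.

*Proof.* Let each column of $S$ be a sum of $\ell$ independent random unit vectors. For $|e|=j$ with $1\le j\le\theta$, reveal the $j\ell$ relevant choices in order. Each repeats an earlier choice with probability at most $\theta\ell/\rho\le2^{-12}$. More than $j\ell/4$ repeats occur with probability at most $2^{j\ell}2^{-3j\ell}$. Otherwise, at least $j\ell/2\ge j$ positions are hit exactly once. There are at most $2^{j\ell}$ vectors of weight $j$, so item 1 fails with probability $o(1)$.

Let $H_0$ consist of $\rho$ independent uniform vectors orthogonal to the rows of $S$. A vector outside the row space of $S$ satisfies $eH_0^T=0$ with probability $2^{-\rho}$. Thus item 2 fails for $H_0$ with probability at most $(m+1)^\theta2^{-\rho}=o(1)$.

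A uniform $2\rho\times\rho$ matrix $H_1$ maps some nonzero vector to weight at most $\theta$ with probability at most $2^\rho(2\rho+1)^\theta2^{-2\rho}=o(1)$. Otherwise, $H=H_1H_0$ has the same kernel as $H_0$ and satisfies item 3. ∎

Let $C=\{e:eH^T=0\}$. Let the rows of $G$ be a basis of a complement of the row space of $S$ in $C$. Their number $m_0$ is at least $m-2\rho$. Choose an $m\times m_0$ matrix $U$ with
$$GU=I,\qquad SU=0 .$$
We have $n\le Km_0\le Km\le2n$. Pad $Q$ with unused variables so that $\xi$ is a $K\times m_0$ array. The extra output qubits are measured and ignored at the end.

The column code divides the evaluation of $Q$ into many independent bilinear forms, of which any $T$ may fail. Data and random masks are placed in different degrees of a polynomial, an idea from secure distributed matrix multiplication [23]. The role of the code resembles that of the outer code in magic-state distillation [24].

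Consider polynomial functions of $(u,v)\in\mathbb F_2^\ell\times\mathbb F_2^\ell$. Let $I,J$ range over the $k$ subsets of $\{1,\dots,\ell\}$ of size $D$, and write $u^I=\prod_{i\in I}u_i$. Define

- $\mathcal R$ as the space of polynomials of degree at most $D-1$;
- $\mathcal P$ as the span of the polynomials of degree at most $2D-1$ and the $k^2$ monomials $u^Iv^J$.

Put $N=\dim\mathcal P$. By log-concavity, $\binom{2\ell}{2D}=\sum_j\binom\ell j\binom\ell{2D-j}\le(2D+1)k^2$. The number of monomials of degree below $2D$ is $O(D/\ell)\binom{2\ell}{2D}$. Hence
$$N=(1+O(D^2/\ell))\,k^2.\tag{2}$$

We use two known facts about polynomials over $\mathbb F_2$. A nonzero polynomial of degree $e$ is nonzero on at least a fraction $2^{-e}$ of all points. Moreover, the restrictions of the polynomials of degree at most $e$ to any set of at least $2^j$ points form a space of dimension at least $\sum_{i\le e}\binom ji$ [25]. For $j\ge3\ell/2$, our parameters give
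$$\binom j{D-2}\ge\Big(\frac32\Big)^{D-2}\binom\ell{D-2}>\ell^{12}\,\frac{k}{\ell^2}=T.\tag{3}$$

**Lemma 6.** There are points $a_1,\dots,a_N$ such that:

1. Evaluation at these points is a bijection $\mathcal P\to\mathbb F_2^N$.
2. Every nonzero polynomial of degree at most $D$ is nonzero at more than $T$ of them.
3. At any $T$ of them, the polynomials in $\mathcal R$ take every possible tuple of values.

*Proof.* Given $a_1,\dots,a_{i-1}$ with $i\le N$, choose a nonzero polynomial in $\mathcal P$ that vanishes on them, and draw $a_i$ uniformly from its support. The evaluations are then linearly independent, which proves item 1.

A nonzero $f$ of degree at most $D$ has at least $2^{2\ell-D}$ points in its support. By [25] and (3), the space $f\mathcal R\subseteq\mathcal P$ has dimension greater than $T$. Evaluation is injective on this space, and its elements vanish wherever $f$ does. This proves item 2.

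If item 3 fails, there is a set $\mathcal J$ of size $j$, with $1\le j\le T$, such that
$$\sum_{i\in\mathcal J}f(a_i)=0\quad\text{for all }f\in\mathcal R.\tag{4}$$
Each $a_i$ is drawn from a set of density at least $4^{-D}$. The probability of (4) is therefore at most $4^{Dj}$ times its probability for independent uniform points. We estimate the latter by the method used for random tensors in [26].

Put $c=\lfloor\ell/4\rfloor$ and write $a_i=(a_i',a_i'')$, where $a_i''$ consists of the last $c$ coordinates. Let $\mathrm{ev}(a')$ list the values at $a'$ of all monomials of degree at most $D-2$. Let $\nu$ be the rank of the vectors $\mathrm{ev}(a_i')$ for $i\in\mathcal J$.

In (4), take $f$ to be one such monomial times one coordinate of $a''$. Given the $a_i'$, this imposes $c\nu$ independent linear conditions on the $a_i''$. So (4) has probability at most $\mathbb E[2^{-c\nu}]$.

By [25] and (3), a subspace of dimension at most $T$ contains $\mathrm{ev}(a')$ for fewer than $2^{2\ell-2c}$ of the $2^{2\ell-c}$ points $a'$. Each successive point thus fails to increase the rank with probability at most $2^{-c}$. It follows that $\mathbb E[2^{-c\nu}]\le(2^{-c}+2^{-c})^j$. Altogether, item 3 fails with probability at most
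$$\sum_{j\ge1}\big(N\,4^D\,2^{1-c}\big)^j=o(1),$$
because $N4^D=2^{O(\log^2\ell)}$. ∎

Divide the rows of $\xi$ into $\ell$ groups of $k$ rows, denoted $\xi_{\alpha,I}$. Write
$$Q(\xi)=\sum_{(\alpha,\beta)\in\Pi}\ \sum_{I,J}\xi_{\alpha,I}\,A^{\alpha\beta}_{IJ}\,\xi_{\beta,J}^T ,$$
where $\Pi$ contains all pairs $(\alpha,\alpha)$ and those pairs $\alpha<\beta$ that contribute to $Q$. For each $\pi=(\alpha,\beta)\in\Pi$, introduce separate *masks* $r_\pi,r'_\pi\in\mathcal R^{m_0}$ and set
$$f_\pi=\sum_Iu^I\xi_{\alpha,I}+r_\pi,\qquad f'_\pi=\sum_Jv^J\xi_{\beta,J}+r'_\pi .$$
The vectors $f_\pi(a_i)$ and $f'_\pi(a_i)$ are called *shares*, and each is the *partner* of the other. Stacked as rows, the $2|\Pi|N$ shares form an array $\Gamma\xi+\Lambda r$. Here $r$ is the array of mask coefficients, and $\Gamma,\Lambda$ are fixed binary matrices.

For any matrix $A$, the polynomial $f_\pi Af_\pi'^{\,T}$ lies in $\mathcal P$. Its coefficient of $u^Iv^J$ is $\xi_{\alpha,I}A\,\xi_{\beta,J}^T$, since every term involving a mask has degree below $2D$. By Lemma 6(1), there are bits $\chi_{IJ,i}$ such that the coefficient of $u^Iv^J$ in any $p\in\mathcal P$ equals $\sum_i\chi_{IJ,i}\,p(a_i)$. For an array $y$ with partner rows $y_{\pi,i}$ and $y'_{\pi,i}$, define
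$$\widetilde Q(y)=\sum_{\pi,i}y_{\pi,i}B_{\pi,i}\,y_{\pi,i}'^{\,T},\qquad B_{\pi,i}=\sum_{I,J}\chi_{IJ,i}A^\pi_{IJ}.$$
Then
$$\widetilde Q(\Gamma\xi+\Lambda r)=Q(\xi)\quad\text{for all }\xi,r.\tag{5}$$

For every set $\mathcal B$ of at most $T$ share rows, Lemma 6 also gives:

- **(C1)** The matrix $[\Gamma\ \Lambda]$ has full column rank after the rows in $\mathcal B$ are deleted. This follows from item 2, since every group occurs in some pair.
- **(C2)** There is a matrix $M$ such that $\Gamma+\Lambda M$ vanishes on the rows in $\mathcal B$. This follows from item 3, by which these rows of $\Lambda$ are independent.

### D. The Complete Pattern

Let $x$, $r$ and $y$ now be arrays with $m$ columns, holding the row-encoded data, masks and shares. With further arrays $\sigma,\mu,\mu',\tau,\tau'$ of matching sizes, define
$$F=\widetilde Q(yU)+\langle\mu,yH^T\rangle+\langle\mu',xH^T\rangle+\langle\tau,\ y+\sigma S+\Gamma x+\Lambda r\rangle+\langle\tau',\ \xi+xU\rangle.\tag{6}$$
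The first term creates the phase. The next two enforce the row code, the fourth enforces the column code, and the last connects the data to the outputs. All arrays except $\xi$ are auxiliary, with the following multiplicities.

| Variables | Multiplicity |
|---|---|
| $y,\ \mu$ | $1$ |
| $x,\ \mu',\ \tau'$ | $w=\ell^9$ |
| $r,\ \sigma,\ \tau$ | $\kappa=\lceil n^{1/4}\rceil$ |

The dominant first term is therefore not enlarged by the expansion. In the analysis, an outcome of small weight is confined to a few rows and a few columns, as in the study of tensor products of expander codes [27].

**Lemma 7.** The pattern (6) has gain $\ell^4$.

*Proof.* Write $o_y,o_\mu,\dots$ for the parts of an outcome $o$. Summing over $\mu,\mu',\tau,\tau'$ restricts the remaining sum in $\psi_o$ to the solutions of
$$yH^T=o_\mu,\qquad xH^T=o_{\mu'},\qquad y+\sigma S+\Gamma x+\Lambda r=o_\tau,\qquad xU=\xi+o_{\tau'}.\tag{7}$$

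For $o=0$, every $\xi$ admits the solution $x=\xi G$, $y=\Gamma x$, $r=0$, $\sigma=0$. All $\xi$ thus have equally many solutions. By (5), each solution contributes $(-1)^{Q(\xi)}$. Hence $\psi_0$ is a nonzero multiple of $|Q\rangle$.

Now let $\psi_o\ne0$. By (1), $\psi_o$ differs from $|Q\rangle$ by a Pauli operator on $Km_0$ qubits. We may therefore assume $\|o\|<\ell^4Km\le2\ell^4n$.

*Step 1: Few rows and columns are affected.* Since $SU=0$ and $SH^T=0$, the form $F$ is invariant under $(y,\sigma)\mapsto(y+\sigma'S,\sigma+\sigma')$ for every $\sigma'$. The sum can be nonzero only if the outcome term is invariant too, which means
$$o_yS^T=o_\sigma.\tag{8}$$

Call a share row *bad* if, in that row or its partner, $o_\mu$ is nonzero or $o_y$ has weight greater than $\theta$. Call a data row *bad* if, in that row, $o_{\mu'}$ is nonzero or $o_x$ has weight greater than $\theta/2$. All other rows are *good*.

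By (7) and Lemma 5(3), nonzero rows of $o_\mu$ and $o_{\mu'}$ have weight greater than $\theta$. Using $m/\theta\le2\ell^4$, the set $\mathcal B$ of bad share rows satisfies
$$|\mathcal B|\le2\|o\|/\theta\le4\ell^8K\le T.$$
The number of bad data rows is at most $2(|o_{\mu'}|+|o_x|)/\theta$.

Let $\Omega$ be the set of columns in which $o_\tau$, $o_r$ or a good row of $o_y$ is nonzero. By (8) and Lemma 5(1), the good rows of $o_y$ have total weight at most $|o_\sigma|$. Hence
$$|\Omega|\le|o_\tau|+|o_r|+|o_\sigma|\le\|o\|/\kappa\le2\ell^4n^{3/4}\le\theta/2 .$$

*Step 2: There is a solution supported on $\Omega$.* By (C1), the restriction of $[\Gamma\ \Lambda]$ to good rows has a left inverse. Apply it to the good rows of $o_\tau$, and call the two blocks of the result $x_0$ and $r_0$. Put $y_0=\Gamma x_0+\Lambda r_0+o_\tau$. All three arrays vanish outside the columns in $\Omega$.

Take any solution of the first three equations in (7). Multiply the third equation by $H^T$ on the right and restrict it to good rows, where $yH^T=0$. Applying the left inverse gives
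$$xH^T=x_0H^T,\qquad rH^T=r_0H^T .$$
Consequently, $x_0H^T=o_{\mu'}$ and $y_0H^T=o_\mu$. The solutions of the first three equations are therefore exactly
$$x=x_0+x_1,\qquad r=r_0+r_1,\qquad y=y_0+y_1,\qquad y_1=\sigma S+\Gamma x_1+\Lambda r_1,$$
where $\sigma$ is arbitrary and the rows of $x_1$ and $r_1$ range over $C$.

The good rows of $x_0$ and $y_0$ lie in $C$ and have weight at most $\theta$. By Lemma 5(2), they lie in the row space of $S$. Thus $x_0U$ and $y_0U$ vanish on good rows.

*Step 3: The masks absorb the bad shares.* Choose $M$ by (C2), so that $\Gamma'=\Gamma+\Lambda M$ vanishes on $\mathcal B$. Substitute $r_1=Mx_1+r_2$. The rows of $r_2$ again range over $C$, and $y_1=\sigma S+\Gamma'x_1+\Lambda r_2$. By (5),
$$\widetilde Q(yU)=\widetilde Q(y_0U)+Q(x_1U)+\langle\zeta,y_1U\rangle ,$$
where the fixed array $\zeta$ collects the cross terms with $y_0U$. Since $\mathcal B$ is closed under taking partners, $\zeta$ vanishes outside $\mathcal B$. The last term therefore equals $\langle\zeta,\Lambda r_2U\rangle$ and does not involve $x_1$.

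Including the outcome terms, the exponent in $\psi_o$ is
$$Q(x_1U)+\langle\varphi,x_1\rangle+(\text{a function of }r_2\text{ and }\sigma\text{ only}),$$
with
$$\varphi=\Gamma'^{\,T}o_y+M^To_r+o_x .$$
The first two summands of $\varphi$ vanish outside $\Omega$. Every good row of $\varphi$ thus has weight at most $\theta$.

*Step 4: The output error is small.* The sum over $r_2$ and $\sigma$ gives a factor independent of $\xi$. The last equation in (7) reads $x_1U=\xi+\eta$, where $\eta=o_{\tau'}+x_0U$. Hence $x_1=(\xi+\eta)G+x_2$, where the rows of $x_2$ range over the row space of $S$.

The sum over $x_2$ vanishes unless $\varphi S^T=0$. By Lemma 5(1), all good rows of $\varphi$ are then zero. We obtain
$$\psi_o\propto\sum_\xi(-1)^{Q(\xi+\eta)+\langle\varphi G^T,\xi\rangle}|\xi\rangle=Z^{\varphi G^T}X^\eta|Q\rangle .$$
This error is supported on the bad data rows and the support of $o_{\tau'}$. Its weight is at most
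$$\frac{2m}{\theta}\big(|o_{\mu'}|+|o_x|\big)+|o_{\tau'}|\le\frac{4\ell^4\|o\|}{w}\le\frac{\|o\|}{\ell^4}.\qquad∎$$

## V. Evaluation

We evaluate the construction analytically. We first count its gates and then show that the count is optimal.

### A. Circuit Metrics

*Proof of Theorem 1(a).* Corollary 1 covers bounded $n$, so let $n$ be large.

The term $\widetilde Q(yU)$ is a sum of $|\Pi|N$ bilinear forms with $m\times m$ matrices. Represent each by Lemma 3. Give every other monomial of $F^{(w)}$ its own two single-variable nodes. Lemma 2 then yields a $\lambda$-tolerant protocol for $|F^{(w)}\rangle$ with $\lambda=O(\ell^3)$ and depth $O(\ell^2)$. Since $\ell^4\ge8\lambda$ and $w\ge4\lambda$, Lemmas 7 and 4 turn it into a strictly fault-tolerant protocol for $|Q\rangle$.

By (2), $Nm^2=(1+O(D^2/\ell))\,n^2/\ell^2$. Also, $\log m=\log n-O(D^2)$. The products from Lemma 3 therefore use at most
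$$\big(1+O(D^2/\ell)\big)\,\frac{|\Pi|}{\ell^2}\cdot\frac{n^2}{2\log n}\tag{9}$$
CNOTs. Table I bounds all other CNOTs, as well as the number of qubits.

**Table I.** Lower-order costs.

| Part | Cost |
|---|---|
| Nodes from Lemma 3 | $O(\lvert\Pi\rvert Nm^2/\ell^2)=O(n^2/\ell^2)$ |
| Term containing $\mu$ | $O(\lvert\Pi\rvert N\rho m)=O(n^2/\ell^2)$ |
| Terms containing $\mu'$ or $\tau'$ | $O(Km^2w^2)=O(n^2w^2/K)=O(n^2/\ell^2)$ |
| Term containing $\tau$ | $n^{1+o(1)}\kappa^2=n^{3/2+o(1)}$ |
| Variables, leaves and unencoding | $n^{5/4+o(1)}$ |

The third row uses that $K$ exceeds every fixed power of $\ell$. For the fourth row, $\tau$ has $n^{1+o(1)}$ entries. Each occurs in $n^{o(1)}$ monomials, because $\Gamma$ and $\Lambda$ have $n^{o(1)}$ columns and the columns of $S$ have weight at most $\ell$.

In general, $|\Pi|\le\ell(\ell+1)/2$. With $D=O(\log\log n)$, the bound (9) becomes $n^2/(4\log n)+O(\varepsilon_n)$.

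For a CSS state, fill the groups first with one side of the bipartite graph and then with the other. Each group holds at least $n/\ell$ variables. The two sides meet at most $n_X\ell/n+1$ and $(n-n_X)\ell/n+2$ groups, respectively. Thus $|\Pi|\le n_X(n-n_X)\ell^2/n^2+O(\ell)$, and (9) gives the second bound. ∎

### B. Optimality

The lower bound is a counting argument. To obtain the right constant, only about one address per gate may be counted.

*Proof of Theorem 1(b).* Consider a noiseless run that outputs $|\psi\rangle$ and uses at most $g\le n^2$ CNOTs. Since the output is pure, we may assume that all other qubits are eventually measured. Fixing the outcomes removes adaptivity and post-selection.

The result is a tensor network whose vertices are CNOTs with four ports each and $n$ output terminals with one port each. Up to a scalar, a wire between two ports carries a single-qubit Clifford gate, unless it is cut by a preparation or measurement. A port at a cut wire is closed by one of the six single-qubit stabilizer states. Components without a terminal contribute only a scalar and can be deleted. Let $g'\le g$ CNOTs remain.

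Explore the network from the terminals, always treating the first untreated port in order of discovery. This port is closed, leads to a new CNOT, or leads to a port that is already known. Each step is described by $O(1)$ bits, plus an address of $\log(4g+n)$ bits in the third case.

The second case occurs exactly $g'$ times. The second and third cases each use two of the $4g'+n$ ports, so the third occurs at most $g'+n/2$ times. Consequently, at most
$$2^{(g+n)(2\log n+O(1))}$$
states can be prepared with $g$ CNOTs.

There are at least $2^{n(n-1)/2}$ stabilizer states, since distinct graphs give distinct states. There are at least $2^{n_X(n-n_X)}$ CSS states with $n_X$ independent $X$-type generators. For a class of at least $2^B$ states, with $B$ equal to either exponent, the preparable fraction is at most $2^{-n}$ as long as
$$g\le\frac{B-n}{2\log n+O(1)}-n=\frac{B}{2\log n}-O\Big(\frac{n^2}{\log^2n}\Big).\qquad∎$$

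## VI. Conclusion

We have extended deterministic fault-tolerant state preparation from one fault in CSS codes of distance below five to any number of faults in arbitrary stabilizer states. The worst-case CNOT count is $(1/4+o(1))\,n^2/\log n$ in general and $(1/8+o(1))\,n^2/\log n$ for CSS states. Both values coincide with the optimum for noiseless circuits. All random choices in the construction succeed with probability $1-o(1)$, and no fault sets have to be enumerated to obtain the circuit.

The result has three limitations. The lower-order terms become small only for extremely large $n$, so methods such as [5], [7] remain preferable for near-term codes. Optimality holds for almost all states, while structured states can be much cheaper, as Corollary 1 shows. Finally, the decoders use minimum-weight searches, which we have not shown to run in polynomial time. Achieving the same constant with an efficient decoder, and reducing the overhead at moderate sizes, are natural next steps.
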